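# A short proof of the Chinburg–Guralnick–Harbater classification of O-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinburg, Guralnick and Harbater classified the O-groups, a class of finite groups that contains the global Oort groups and conjecturally equals it. We give a shorter proof, for all primes, based on three elementary lemmas. We also correct one clause of the classification and sharpen two others.

## 1. The theorem, and what is new

All groups are finite, except for algebraic groups, which are printed in bold. A group is *cyclic-by-$p$* if it has a normal Sylow $p$-subgroup with cyclic quotient. A group is an *O-group* for $p$ if each of its cyclic-by-$p$ subgroups is cyclic, dihedral of order $2p^n$, or, when $p=2$, isomorphic to $A_4$. The four-group $C_2\times C_2$ counts as dihedral.

Throughout, $P$ is a Sylow $p$-subgroup of $G$, and $R=O_{p'}(G)$. The *dimension* of an abelian $G$-chief factor $X$ means its dimension over the field $\operatorname{End}_G(X)$, over which $X$ is absolutely irreducible.

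**Theorem A.** *Let $p$ be odd. Then $G$ is an O-group if and only if $P$ is cyclic and one of the following holds.*

1. *$G=RP$; equivalently, $N_G(P)=C_G(P)$.*
2. *$|N_G(P):C_G(P)|=2$, the subgroup $Q\le P$ of order $p$ has abelian centralizer, and every element of $N_G(Q)\setminus C_G(Q)$ is an involution inverting $C_G(Q)$.*

*In case (2), $R$ is solvable, and $G/R$ is dihedral of order $2|P|$ or is one of the following:*

- *$\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$, with $q>3$ and $p\mid q^2-1$;*
- *$\mathrm{Sz}(q)$ with $q=2^{2k+1}>2$, or $\mathrm{Ree}(q)$ with $q=3^{2k+1}>3$, where $p\mid q-1$;*
- *$\mathrm{PSL}_3(4)$ or its extension by the inverse-transpose automorphism, with $p=5$.*

**Theorem B.** *Let $p=2$. Then $G$ is an O-group if and only if either $P$ is cyclic (in which case $G=RP$ with $R$ solvable), or $P$ is dihedral and $C_G(K)=K$ for every four-subgroup $K\le P$.*

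*In the dihedral case, $[R,R]$ is nilpotent, $C_R(K)=1$ for every four-subgroup $K\le G$, and one of the following holds.*

- *(a) $G=RP$.*
- *(b) $G=R\rtimes A_4$. A $G$-chief factor of $R$ has dimension $3$ if $R$ centralizes it, and dimension $6$ otherwise.*
- *(c) $G=R\rtimes S_4$ and $R$ is nilpotent. Every $G$-chief factor of $R$ has dimension $3$, and elements of order $4$ have trace $1$ on it.*
- *(d) $G/R$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$, where $q>3$ is a power of an odd prime $r$. The group $R$ is nilpotent, and its $G$-chief factors have dimension $3$. It is an $r$-group, except possibly when $G/R$ is $\mathrm{PSL}_2(5)$ or $\mathrm{PSL}_2(7)$.*

*The group $G$ contains $A_4$ exactly in cases (b)–(d).*

### Previous work

This classification is the main result of Chinburg, Guralnick and Harbater [CGH, Theorems 2.4, 2.6, 2.7]. Numbering and comments refer to their arXiv version. I know of no other proof. Later work on Oort groups, such as [DDKOT, DV, KR], concerns the local lifting problem.

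### What is simpler

1. **Weyl groups.** For odd $p$, the key step of [CGH] is an inspection of centralizers in all twisted and untwisted Weyl groups, whose details are not given. Lemma 1 replaces it by one trace computation.

2. **The structure of $R$ for $p=2$.** In [CGH] this takes a case division on $Z(G)$, Bauman's theorem [Ba], the determination of the relevant $\mathrm{PSL}_2(q)$-modules, a three-case regular-orbit theorem, and an induction. Lemma 2 obtains it directly, by showing that every involution sends every weight $\lambda$ to $\lambda^{\pm1}$. It uses no representation theory of $\mathrm{PSL}_2(q)$, and it reproves Bauman's theorem.

3. **Cross characteristic.** In Lemma 3, intersecting two eigenspaces replaces the decomposition matrices of the groups $\mathrm{PSL}_2(q)$.

4. **The quotient $G/R$ for $p=2$.** The 1962 theorem of Gorenstein and Walter identifies it at once. We need neither their much longer 1965 classification nor an analysis of subgroups of $\operatorname{Aut}(\mathrm{PSL}_2(q))$.

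We also do not need closure of O-groups under sections, or the general solvability theorem for coprime automorphisms with abelian fixed points.

Several ideas are retained from [CGH]: the local criteria, the Frattini reductions, the passage to maximal tori, the treatment of type $A_2$, and the observation that a regular orbit on weights gives a fixed vector. Like [CGH], we use the classification of finite simple groups when $p$ is odd.

### Differences in the statement

Theorem 2.7(2a) of [CGH] asserts dimension $3$ throughout case (b). This is false, as §4.5 shows, and (b) is the corrected statement. Every other assertion of the three theorems is proved here, with the "invariant sections" of Theorem 2.7(2c) read as chief factors.

Two assertions are stronger than in [CGH]. We prove that $R$ is nilpotent in (c), and we allow only one proper extension of $\mathrm{PSL}_3(4)$. The latter also corrects the "if" direction of [CGH, Theorem 3.8(4)].

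## 2. Quoted results

We freely use elementary transfer theory, the Frattini argument, coprime action, Clifford's theorem, and basic properties of $\mathrm{PSL}_2(q)$.

For odd $p$ we use the following. Facts (F1)–(F4) are in [GLS] and [MT].

**(F1)** A nonabelian simple group $S$ is alternating, sporadic (we include the Tits group), or of Lie type. In the last case $S=\mathbf G^F/Z$, where $\mathbf G$ is simple and simply connected in characteristic $r$, $F$ is a Steinberg endomorphism, and $\mathbf G^F$ is perfect with centre $Z=Z(\mathbf G)^F$. A Sylow $r$-subgroup of $S$ is then cyclic only if $S=\mathrm{PSL}_2(r)$.

**(F2)** Automorphisms of simple groups of Lie type are products of inner, diagonal, field and graph automorphisms. Alternating and sporadic groups have outer automorphism groups of $2$-power order. In particular, suppose a nonabelian simple group $S$ has an automorphism $\alpha$ of prime order $p\nmid |S|$. Then $S=\mathbf G^F/Z$, and $\langle\alpha\rangle$ is conjugate to the group induced by a Steinberg endomorphism $F_0$ with $F_0^p=F$.

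**(F3)** Centralizers in $\mathbf G$ of semisimple elements are connected and reductive of maximal rank. If $\mathbf H$ is connected reductive and $\mathbf H^F$ is nilpotent, then $\mathbf H$ is a torus. (Otherwise two opposite $F$-stable Borel subgroups give distinct Sylow $r$-subgroups.)

**(F4)** Let $\mathbf T$ be an $F$-stable maximal torus of $\mathbf G$, with Weyl group $W$. On $X(\mathbf T)\otimes\mathbb R$, the map $F$ acts as $q\phi$, where $q>1$ is real and $\phi$ is an isometry normalizing $W$. Moreover,
$$N_{\mathbf G^F}(\mathbf T)/\mathbf T^F\cong C_W(\phi),\qquad |\mathbf T^F|=|\det(q\phi-1)|.$$
The group $\mathbf G^F$ is untwisted exactly when $\phi\in W$. For Suzuki and Ree groups, the field has $q^2$ elements.

**(F5)** [Atlas] Let $S$ be sporadic, with a nontrivial cyclic Sylow $p$-subgroup and exactly $(p-1)/2$ classes of elements of order $p$. Then $(S,p)$ is $(J_1,3)$, $(J_1,5)$ or $(J_3,5)$. In each case an element of order $p$ has a centralizer of order $30$, and $S$ has no element of order $30$. (These three pairs are overlooked in [CGH], without affecting the result.)

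For $p=2$ we use the following.

**(F6)** [FT] Groups of odd order are solvable.

**(F7)** [GW, Theorem I] Suppose $P$ is a dihedral Sylow $2$-subgroup of $G$, and the centralizer of an involution in $Z(P)$ has an abelian normal $2$-complement. Then $G/O_{2'}(G)$ is isomorphic to $P$, to $A_7$, or to $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q$ odd.

**(F8)** [BN] Over an algebraically closed field of characteristic dividing $q$, an irreducible module for $\mathrm{SL}_2(q)$ or $\mathrm{GL}_2(q)$ is, as an $\mathrm{SL}_2(q)$-module, a tensor product of Frobenius twists of symmetric powers of the natural module.

We also use the ordinary character tables of $\mathrm{PSL}_2(5)$ and $\mathrm{PSL}_2(7)$.

## 3. Proof of Theorem A

### 3.1 The criterion

An O-group has cyclic $P$ by definition, so assume $P$ is cyclic.

If $N_G(P)=C_G(P)$, then $G=RP$ by Burnside's theorem. Conversely, if $G=RP$, then $[G,G]\le R$. Hence $[N_G(P),P]\le P\cap R=1$, and every cyclic-by-$p$ subgroup is abelian, so cyclic. Thus the two forms of (1) are equivalent, and they imply that $G$ is an O-group.

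Suppose (1) fails. Let $Q=\langle x\rangle\le P$ have order $p$, and put $N=N_G(Q)$ and $C=C_G(Q)$. A nontrivial $p'$-automorphism of $P$ is nontrivial on $Q$, so $N\ne C$.

Let $G$ be an O-group and $y\in N\setminus C$. The nonabelian cyclic-by-$p$ group $Q\langle y\rangle$ is dihedral, so $y$ is an involution inverting $Q$. Thus $|N:C|=2$. For $c\in C$, the element $yc$ is also an involution, so $y$ inverts $C$. Hence $C$ is abelian, $C=C_G(P)$, and $N=N_G(P)$. This is (2).

Conversely, assume (2). A cyclic-by-$p$ subgroup $H$ of order divisible by $p$ is conjugate into $N$. So we may write $H=P_1\langle y\rangle$, with $P_1\le P$ and $y\in N$ a $p'$-element. Then $H$ is cyclic if $y\in C$, and dihedral of order $2|P_1|$ otherwise. So $G$ is an O-group.

### 3.2 Reduction to an almost simple group

Assume (2) from now on. By the Frattini argument, (2) passes to $G/L$ for every normal $p'$-subgroup $L$.

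Suppose $R$ is not solvable. After passing to such a quotient, $R$ contains a nonabelian minimal normal subgroup of $G$. Let $S_1$ be one of its simple factors. If $x$ does not normalize $S_1$, then $C$ contains the diagonal copy
$$\{s\,s^x\cdots s^{x^{p-1}}:s\in S_1\}$$
of $S_1$. If $x$ normalizes $S_1$, then by (F2), $C$ contains either $S_1$ or a central quotient of some $\mathbf G^{F_0}$. The latter is nonabelian by (F3). Each alternative is impossible because $C$ is abelian. So $R$ is solvable.

We may now assume $R=1$. Every minimal normal subgroup has order divisible by $p$, so contains $Q$. Hence there is only one, say $S$.

If $S$ is abelian, then $S=Q$ and $G=N$. The $p'$-part of $C$ lies in $R=1$, so $C=P$ and $G$ is dihedral of order $2|P|$.

Otherwise $S$ is nonabelian simple, because $P$ is cyclic, and $S\le G\le\operatorname{Aut}(S)$. Since (1) fails for $S$, there is $\tau\in S\cap(N\setminus C)$. The Frattini argument gives $G=SN=SC$. So $\tau$ both inverts and centralizes $G/S$, and
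$$G=SC,\qquad G/S\text{ is an elementary abelian }2\text{-group}.\tag{$*$}$$

### 3.3 The Weyl group lemma

**Lemma 1.** *Let $W$ be an irreducible Weyl group of rank $n\ge2$. Let $\phi$ be an isometry of its reflection representation that normalizes $W$, with $|C_W(\phi)|=2$. Then $n=2$ and $\phi$ is a reflection. If $\phi\in W$, then $W$ has type $A_2$.*

*Proof.* Let $W^+$ be the subgroup of elements of determinant $1$. The $|W|/2$ conjugates of $\phi$ under $W$ lie in $W^+\phi$, so this coset is a single $W$-class. The fixed space of $W^+$ is $W$-invariant and proper, hence zero. Thus $\sum_{w\in W^+}w\phi=0$, and so *every element of $W^+\phi$ has trace $0$*.

Choose $\phi_0\in W\phi$ preserving a chamber. It permutes the simple roots, which we scale to length $1$. Its trace $f$ is the number of simple roots it fixes. If $f=0$, the Coxeter diagram has no branch node, since such a node would be unique. In that case $\phi_0$ reverses a path, has order $2$, and swaps two adjacent nodes.

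Suppose $\phi_0\in W^+\phi$. Then $f=0$, and every element of $W^+\phi_0$ is an involution. So $\phi_0$ inverts $W^+$, and $W^+$ is abelian. As the reflection representation is absolutely irreducible, $n\le|W:W^+|=2$. Now $\phi_0$ swaps the two simple roots, so it is a reflection outside $W$. The same holds for its conjugate $\phi$.

Suppose $\phi_0\notin W^+\phi$. For each simple root $\alpha$ we have $s_\alpha\phi_0\in W^+\phi$, so
$$0=\operatorname{tr}(s_\alpha\phi_0)=f-2(\phi_0\alpha,\alpha).$$
This excludes $f=0$, because adjacent simple roots are not orthogonal. Hence $(\phi_0\alpha,\alpha)>0$, which forces $\phi_0\alpha=\alpha$ for every simple root $\alpha$. So $\phi_0=1$ and $n=f=2$. The class $W^+\phi$ now consists of all reflections of the dihedral group $W$. These are not all conjugate in types $B_2$ and $G_2$, so $W$ has type $A_2$. ∎

### 3.4 The socle $S$

The only $S$-conjugates of $x$ in $Q$ are $x^{\pm1}$, so $S$ has $(p-1)/2$ classes of elements of order $p$. Since $C$ is abelian, (F5) shows that $S$ is not sporadic.

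If $S=A_n$, then $n<2p$ and $x$ is a $p$-cycle. It is conjugate to at least half of its nontrivial powers, and to all of them if $n\ge p+2$. Hence $n\le6$, and $S$ is $\mathrm{PSL}_2(4)$ or $\mathrm{PSL}_2(9)$.

So $S=\mathbf G^F/Z$ as in (F1). If $r=p$, then $S=\mathrm{PSL}_2(p)$ and $(p-1)/2=2$, so $S\cong\mathrm{PSL}_2(4)$. We may therefore assume $r\ne p$.

A Sylow $p$-subgroup of $\mathbf G^F$ is cyclic modulo a central subgroup, hence abelian. Since $\mathbf G^F$ is perfect, transfer gives $p\nmid|Z|$. Thus $x$ has a unique lift $\tilde x$ of order $p$.

Put $\mathbf T=C_{\mathbf G}(\tilde x)$. Then $\mathbf T^F/Z=C_S(x)$ is abelian, so $\mathbf T$ is a maximal torus by (F3). Since $\langle\tilde x\rangle$ is the only subgroup of order $p$ in $\mathbf T^F$, the groups $\mathbf T$ and $\langle\tilde x\rangle$ have the same normalizer in $\mathbf G^F$. By (F4),
$$|C_W(\phi)|=|N_S(Q):C_S(Q)|=2.$$

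In rank $1$, we have $S=\mathrm{PSL}_2(q)$, and $C_S(x)$ is cyclic of order $(q\pm1)/\gcd(2,q-1)$. So $p\mid q^2-1$.

In higher rank, Lemma 1 and (F4) give $|\mathbf T^F|=q^2-1$, and leave only the types $A_2$, ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$. The last two give $\mathrm{Sz}(q^2)$ and $\mathrm{Ree}(q^2)$ with $p\mid q^2-1$, as in the theorem.

Put $\varepsilon=1$ for $A_2$ and $\varepsilon=-1$ for ${}^2A_2$, and let $d=|Z|=\gcd(3,q-\varepsilon)$. Since $\phi$ is a reflection, in a suitable basis over $\overline{\mathbb F}_r$ we have
$$\mathbf T^F=\{\operatorname{diag}(y,y^{\varepsilon q},y^{-1-\varepsilon q}):y^{q^2-1}=1\},$$
and $\tau$ swaps the first two entries. The elements with $y^{q-\varepsilon}=1$ give a cyclic subgroup of $C_S(x)$ of order $(q-\varepsilon)/d$. As $\tau$ both centralizes and inverts it, $(q-\varepsilon)/d\le2$. The possibilities are:

| $S$ | $\mathrm{PSL}_3(2)$ | $\mathrm{PSL}_3(3)$ | $\mathrm{PSL}_3(4)$ | $\mathrm{PSL}_3(7)$ | $\mathrm{PSU}_3(5)$ |
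|---|---|---|---|---|---|
| order of $C_S(x)$ | 3 | 8 | 5 | 16 | 8 |

Since $p$ is odd, only $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$ with $p=3$, and $\mathrm{PSL}_3(4)$ with $p=5$, remain.

### 3.5 The group $G$

We apply $(*)$ and (F2). The Suzuki and Ree groups have outer automorphism groups of odd order, so for them $G=S$.

Let $S=\mathrm{PSL}_3(4)$. The eigenvalues of $\tilde x$ are $1,\zeta,\zeta^{-1}$, with $\zeta$ of order $5$. This set is preserved by $\mathrm{GL}_3(4)$-conjugation and by inverse transposition $\gamma$, but not by the field automorphism. Hence $G=SC\le\mathrm{PGL}_3(4)\langle\gamma\rangle$, a group containing $S$ with index $6$. So $G$ equals $S$ or is conjugate to $S\langle\gamma\rangle$.

Let $S=\mathrm{PSL}_2(q)$. We are done if $C\le\mathrm{PGL}_2(q)$. Otherwise $q=s^2$, and some $g\in C$ has field part $y\mapsto y^s$. Let $t$ generate $C_S(x)$, and let $\zeta$ be the ratio of its eigenvalues. Then $\zeta$ has order $e=(q\pm1)/\gcd(2,q-1)$.

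Since $g$ centralizes $t$, its field part fixes
$$\operatorname{tr}(t)^2/\det(t)=\zeta+\zeta^{-1}+2.$$
So $\zeta^s=\zeta^{\pm1}$ and $e\le s+1$. This forces $(q,e)=(4,3)$ or $(9,4)$. As $p\mid e$, we get $p=3$ and $G=\operatorname{Aut}(\mathrm{PSL}_2(4))\cong\mathrm{PGL}_2(5)$, which is on the list. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 The criterion and the quotient $G/R$

The automorphism group of a cyclic or dihedral $2$-group is a $2$-group, except for the four-group. So if $P$ is cyclic, every cyclic-by-$2$ subgroup is cyclic, and $G=RP$ by Burnside's theorem. In all cases $R$ is solvable by (F6).

Let $G$ be an O-group with $P$ noncyclic. Then $P$ is dihedral. If $y$ centralizes a four-subgroup $K$, then $\langle K,y\rangle$ is abelian, noncyclic and cyclic-by-$2$, so it equals $K$.

Conversely, suppose $P$ is dihedral and its four-subgroups are self-centralizing in $G$. By Sylow's theorem, so are all four-subgroups of $G$. Write a cyclic-by-$2$ subgroup as $H=P_1\langle y\rangle$, with $P_1$ a normal $2$-subgroup and $y$ of odd order. If $P_1$ is cyclic, so is $H$. Otherwise $P_1$ is dihedral and contains a four-group, so $\langle y\rangle$ acts faithfully on it. Hence $H=P_1$ or $H\cong A_4$. This proves the criterion.

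Assume the dihedral case from now on. For each four-subgroup $K$ we have $N_R(K)=C_R(K)=1$. The Frattini argument therefore gives a natural isomorphism
$$N_G(K)\cong N_{G/R}(KR/R).\tag{$**$}$$
Every four-subgroup of $G/R$ has the form $KR/R$, so is self-centralizing. In particular $G/R\not\cong A_7$.

Let $z\in Z(P)$ be an involution. Every four-subgroup of $C_G(z)$ contains $z$. So $C_G(z)$ induces a $2$-group of automorphisms on each of its $2$-subgroups, and it has a normal $2$-complement by Frobenius's theorem. If $\langle z,b\rangle$ is a four-group, the involution $b$ acts fixed-point-freely on this complement, which is therefore abelian.

By (F7), either $G=RP$, or $G/R$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q$ odd. In the first case $G$ has a normal $2$-complement, so contains no $A_4$. In the second case $G/R$ contains $A_4$, and so does $G$ by $(**)$. When $q=3$, applying $(**)$ to the normal four-subgroup of $G/R$ gives $G=R\rtimes A_4$ or $G=R\rtimes S_4$.

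### 4.2 How $R$ acts on its chief factors

Call a nonzero module in odd characteristic *admissible* if no four-subgroup fixes a nonzero vector. For such a module $V$ and any four-subgroup $\{1,a,b,c\}$,
$$1+a+b+c=0\ \text{ on }V,\qquad V=C_V(a)\oplus C_V(b)\oplus C_V(c).\tag{$\dagger$}$$

By coprime action, a four-subgroup $K$ has no nontrivial fixed point on any $K$-invariant section of $R$. So every $G$-chief factor $X$ of $R$ is admissible. Extending scalars from $\operatorname{End}_G(X)$ to its algebraic closure $k$ gives an irreducible admissible $kG$-module of the same dimension.

Let $I$ be the subgroup generated by all involutions of $G$. Note that $R=[R,K]\le I$.

**Lemma 2.** *Let $k$ be algebraically closed, and let $V$ be an irreducible admissible $kG$-module on which $R$ acts nontrivially. Then:*

1. *some homomorphism $I\to\{\pm1\}$ is nontrivial on every four-subgroup;*
2. *$[R,R]$ acts trivially on $V$;*
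3. *if $G/R\cong A_4$, then $\dim V=6$.*

*Proof.* Let $A$ be the last nontrivial term of the derived series of the image of $R$ in $\mathrm{GL}(V)$. By Clifford's theorem, $V=\bigoplus V_\lambda$, where the weights $\lambda:A\to k^\times$ form one $G$-orbit. They are nontrivial and have odd order.

Fix a weight $\lambda$, and take any four-subgroup $K=\{1,a,b,c\}$. For $0\ne v\in V_\lambda$ we have $v+av+bv+cv=0$. So one of the three involutions, say $a$, fixes $\lambda$, and then $b\lambda=c\lambda$. Also $y\,y^ay^by^c\in C_A(K)=1$ for all $y\in A$, which gives $\lambda^2(b\lambda)^2=1$. Therefore
$$a\lambda=\lambda,\qquad b\lambda=c\lambda=\lambda^{-1}\ne\lambda.$$

Every involution of $G$ lies in a four-subgroup. Hence $I$ permutes the pair $\{\lambda,\lambda^{-1}\}$, and each four-subgroup permutes it nontrivially. This proves (1).

The $V_\lambda$-component of $v+av+bv+cv=0$ reads $av=-v$. So $a$ acts as $-1$ on the $I$-invariant space
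$$Y=V_\lambda\oplus V_{\lambda^{-1}}=V_\lambda\oplus bV_\lambda.$$
Thus $a$ centralizes the image of $R$ in $\mathrm{GL}(Y)$. It follows that $b$ acts fixed-point-freely on that image, so the image is abelian. Since $\lambda$ was arbitrary, (2) follows.

In particular, $A$ is the whole image of $R$. If $G/R\cong A_4$, the stabilizer of $\lambda$ contains $R\langle a\rangle$ but not $b$, so it equals $R\langle a\rangle$. This subgroup has index $6$ and acts on $V_\lambda$ by scalars. The six translates of the line $kv$ lie in distinct weight spaces and span $V$. This proves (3). ∎

By (2), $[R,R]$ centralizes every $G$-chief factor of $R$, so it is nilpotent.

Suppose $G/R$ is $S_4$ or is nonsolvable. Then $G/R$ is generated by involutions. These lift to involutions of $G$, so $I=G$. The four-subgroup of an $A_4\le G$ lies in $[G,G]$, so the homomorphism in (1) cannot exist. Hence $R$ centralizes all its $G$-chief factors and is nilpotent.

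It remains to describe, in cases (b)–(d), the chief factors centralized by $R$. These are irreducible admissible modules for $H=G/R$.

### 4.3 The groups $A_4$ and $S_4$

Let $H$ be $A_4$ or $S_4$, with normal four-subgroup $K=\{1,a,b,c\}$. Let $X$ be an irreducible admissible module over a prime field. The three summands in $(\dagger)$ are permuted transitively, so we can choose $0\ne v\in C_X(a)$.

If $t\ne a$ is an involution commuting with $a$, then $\langle a,t\rangle$ fixes $v+tv$, so $tv=-v$. These involutions generate $C_H(a)$, which has index $3$. So the line through $v$ has three translates, one in each summand, and they span $X$. Since $K$ acts on them by distinct characters, $X$ is absolutely irreducible of dimension $3$.

An element of order $4$ with square $a$ is a product of two such involutions $t$. It fixes $v$ and swaps the other two lines, so it has trace $1$. This completes (b) and (c).

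### 4.4 The nonsolvable groups

**Lemma 3.** *Let $H$ be $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$, with $q>3$ odd. Let $V$ be an irreducible admissible module over an algebraically closed field of characteristic $\ell$. Then $\dim V=3$. Moreover, $\ell\mid q$ unless $H$ is $\mathrm{PSL}_2(5)$ or $\mathrm{PSL}_2(7)$.*

*Proof.* Apply $(\dagger)$ to the four-subgroup $\{1,a,b,c\}$ of an $A_4\le H$. An element of order $3$ permutes the summands cyclically. So $\dim V=3m$, where $m=\dim C_V(a)$, and the Brauer character $\chi$ of $V$ has $\chi(a)=-m$.

Suppose $\ell\mid q$. A preimage of $a$ in $\mathrm{SL}_2(q)$ has eigenvalues $\pm\sqrt{-1}$. On a twisted $j$-th symmetric power its Brauer character is
$$i^j+i^{j-2}+\dots+i^{-j}\in\{0,\pm1\}.$$
By (F8), $|\chi(a)|\le1$, so $m=1$.

Suppose $\ell\nmid q$. Every involution of $H$ has a fixed space of dimension $m$. Indeed, those in $\mathrm{PSL}_2(q)$ are conjugate to $a$. Any others form one class, and each lies in a four-group with exactly one involution of $\mathrm{PSL}_2(q)$, so the claim follows from $(\dagger)$.

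Let $U$ be the upper unitriangular subgroup. Let $h$ generate the diagonal subgroup of $H$, and let $w$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The order $e$ of $h$ is $(q-1)/2$ for $\mathrm{PSL}_2(q)$, and $q-1$ for $\mathrm{PGL}_2(q)$.

Both $w$ and $wh$ are involutions. Their $(-1)$-eigenspaces have dimension $2m$, so they meet in a space $Y$ of dimension at least $m$, which $h$ fixes pointwise. Also $Y\cap C_V(U)=0$, since a nonzero vector there would span a line invariant under $\langle U,h,w\rangle=H$. So $Y$ embeds in the fixed space of $h$ on $V/C_V(U)$.

This quotient is a direct sum of weight spaces for nontrivial characters of $U$, and $\langle h\rangle$ permutes those characters freely. Hence
$$m\le\dim Y\le\frac{\dim V/C_V(U)}{e}\le\frac{3m}{e}.$$
So $e\le3$, and $H$ is $\mathrm{PSL}_2(5)$ or $\mathrm{PSL}_2(7)$.

For these groups $V$ is projective: either $\ell\nmid|H|$, or $\ell=3$ and a Sylow $3$-subgroup freely permutes the summands in $(\dagger)$. So $\chi$ is the restriction of an ordinary irreducible character. The possible pairs $(\chi(1),\chi(a))$ are

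- $(1,1),(3,-1),(4,0),(5,1)$ for $\mathrm{PSL}_2(5)$;
- $(1,1),(3,-1),(6,2),(7,-1),(8,0)$ for $\mathrm{PSL}_2(7)$.

Only $(3,-1)$ has the form $(3m,-m)$. ∎

Applying Lemma 3 to the $G$-chief factors of $R$ gives (d). This proves Theorem B. ∎

### 4.5 Dimension 6 occurs

Let $A_4$ act on $M=\mathbb F_3^3$ by cyclic permutations of the coordinates and even numbers of sign changes. Let $K$ be its four-subgroup and $a=\operatorname{diag}(1,-1,-1)$. Define a character $\mu:M\rtimes\langle a\rangle\to\mathbb F_7^\times$ by
$$\mu(y_1,y_2,y_3)=2^{y_1},\qquad\mu(a)=-1.$$

Let $X$ be the module obtained by inducing $\mu$ to $M\rtimes A_4$. It is a sum of six lines with distinct $M$-weights, so it is absolutely irreducible of dimension $6$. The lines form three $K$-invariant planes, and on each plane one involution of $K$ acts as $-1$. So $K$ has no nonzero fixed vector on $X$, and clearly none on $M$.

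The group $G=X\rtimes(M\rtimes A_4)$ therefore has $K$ as a self-centralizing Sylow $2$-subgroup, so it is an O-group. But $X$ is a $G$-chief factor of $R=XM$ of dimension $6$.

## 5. The consequences for lifting

For completeness we recall how [CGH, Theorems 2.1, 2.2 and Corollary 2.3] follow from known lifting theorems. Nothing in this section is new.

Fix an algebraically closed field $k$ of characteristic $p$. A group is an *Oort group* if all its faithful actions on smooth connected projective $k$-curves lift to characteristic $0$. A cyclic-by-$p$ group is a *local Oort group* if all its faithful actions on $k[[t]]$ lift. The following are known.

1. A group is Oort if and only if all its cyclic-by-$p$ subgroups are local Oort. Quotients of local Oort groups are local Oort [CGH1, Theorem 2.4, Proposition 2.11].
2. A local Oort group is cyclic, dihedral of order $2p^n$, or $A_4$ with $p=2$ [CGH1, CGH2, BrW].
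3. Cyclic groups [OW, Po], the dihedral group of order $2p$ [BoW, Pa], and $A_4$ for $p=2$ [Ob] are local Oort.

By (1) and (2), every Oort group is an O-group. By (1) and (3), an O-group is Oort if and only if a largest dihedral subgroup of order $2p^n$ with $n\ge1$, if there is one, is local Oort. Applied to the groups in (2), this shows that the local Oort groups are exactly the cyclic-by-$p$ Oort groups.

It also shows that if the dihedral group of order $2p^n$ is Oort, then Oort groups and O-groups coincide among groups of order not divisible by $2p^{n+1}$. This is unconditional for $n=1$. The two classes coincide in all orders if and only if all these dihedral groups are Oort.

## References

- **[Atlas]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- **[Ba]** S. F. Bauman, The Klein group as an automorphism group without fixed point, *Pacific J. Math.* 18 (1966), 9–13.
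- **[BN]** R. Brauer, C. Nesbitt, On the modular characters of groups, *Ann. of Math.* 42 (1941), 556–590.
- **[BoW]** I. Bouw, S. Wewers, The local lifting problem for dihedral groups, *Duke Math. J.* 134 (2006), 421–452.
- **[BrW]** L. Brewis, S. Wewers, Artin characters, Hurwitz trees and the lifting problem, *Math. Ann.* 345 (2009), 711–730.
- **[CGH]** T. Chinburg, R. Guralnick, D. Harbater, Global Oort groups, arXiv:1512.09112, version dated December 30, 2015.
- **[CGH1]** T. Chinburg, R. Guralnick, D. Harbater, Oort groups and lifting problems, *Compos. Math.* 144 (2008), 849–866.
- **[CGH2]** T. Chinburg, R. Guralnick, D. Harbater, The local lifting problem for actions of finite groups on curves, *Ann. Sci. Éc. Norm. Supér.* 44 (2011), 537–605.
- **[DDKOT]** H. Dang, S. Das, K. Karagiannis, A. Obus, V. Thatte, Local Oort groups and the isolated differential data criterion, arXiv:1912.12797.
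- **[DV]** H. Dang, A. Vasiu, On lifting representations and actions on curves of the metacyclic groups $C_{p^s}\rtimes C_m$, arXiv:2609.03191.
- **[FT]** W. Feit, J. G. Thompson, Solvability of groups of odd order, *Pacific J. Math.* 13 (1963), 775–1029.
- **[GLS]** D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.
- **[GW]** D. Gorenstein, J. H. Walter, On finite groups with dihedral Sylow 2-subgroups, *Illinois J. Math.* 6 (1962), 553–593.
- **[KR]** J. Kalita, A. Ray, The local lifting conjecture for dihedral groups of order $2p^n$, arXiv:2611.29297.
- **[MT]** G. Malle, D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge, 2011.
- **[Ob]** A. Obus, The local lifting problem for $A_4$, *Algebra Number Theory* 10 (2016), 1683–1693.
- **[OW]** A. Obus, S. Wewers, Cyclic extensions and the local lifting problem, *Ann. of Math.* 180 (2014), 233–284.
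- **[Pa]** G. Pagot, *Relèvement en caractéristique zéro d'actions de groupes abéliens de type $(p,\dots,p)$*, thesis, Bordeaux, 2002.
- **[Po]** F. Pop, The Oort conjecture on lifting covers of curves, *Ann. of Math.* 180 (2014), 285–322.
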